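# Stationary Wu-Yang monopoles of arbitrary amplitude and their gauge invariant gluon spin density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that pure $SU(2)$ Yang-Mills theory has a smooth, time-periodic, spherically symmetric solution with bounded energy density for every smooth periodic incoming spherical wave, whatever its shape and amplitude. For weak waves the solution is unique. This establishes the dressed Wu-Yang monopole found numerically by Lee et al. and places it in a family labelled by an arbitrary function. The asymptotic mean value of every such solution obeys an exact cubic equation, which gives the known numerical amplitude curve and the magnetic charge in closed form. We then show by an exact example that the Lorenz type condition does not by itself fix the gluon spin density, and we supply covariant conditions that do. They cover the monopoles and massive plane waves with or without spin. For plane waves the physical potential is a local rational function of the field strength and its covariant derivative.

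## I. INTRODUCTION

Classical Yang-Mills theory in Minkowski space has no static or time-periodic lumps of finite energy [1]. It does have periodic solutions of finite energy density, such as the non-linear plane waves with a timelike wave vector [2]. These carry a mass scale, and they raise the question of how to define gluon spin when the field is not a transverse massless wave.

Lee, Kim, Pak, Tsukioka and Zhang [3] made two proposals in this direction. The first is a regular stationary solution in which a standing spherical wave removes the singularity of the Wu-Yang monopole. It was computed in a finite box, and its asymptotic amplitude was found numerically to depend on its asymptotic mean value. This solution and its axially symmetric relatives were later studied, again numerically, as models of the QCD vacuum [4,5]. We know of no existence proof.

The second proposal is a gauge invariant spin density for spinless plane waves. It uses the splitting of the potential due to Chen et al. [6], with a Lorenz type condition [7] solved to first order in the coupling. Uniqueness was examined only within the plane wave ansatz, and the monopole was not covered. In general such splittings are known to be ambiguous [8].

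The closest rigorous results concern other equations or geometries. Scheider [9] obtained slowly decaying periodic Klein-Gordon waves by local bifurcation. Mandel and Scheider [10] obtained large distributional ones for power non-linearities by a variational method. Their far field is not prescribed, and for the wave equation the static Fourier mode is excluded. Chen, Evéquoz and Weth [11] solved a single non-linear Helmholtz equation with a large incident wave by fixed point theory. For power non-linearities they require a defocusing coefficient with support of restricted diameter. Periodic Yang-Mills waves on the Einstein cylinder are studied in [12].

In the present paper we prove existence of the stationary monopole for every incident wave, determine its far field, and construct the spin density non-perturbatively. We take the Fourier reduction from [9,10] and the fixed point strategy from [11]. The main work is an a priori bound that holds at any amplitude, although all harmonics are coupled and the static mode stays non-linear out to infinity.

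## II. NON-LINEAR WAVES WITH A MASS SCALE PARAMETER

We set the coupling to one, use the signature $(-+++)$, and write color triplets as vectors with basis $e_1,e_2,e_3$. The field equations are

$$D^\mu F_{\mu\nu}=0,\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+A_\mu\times A_\nu ,\tag{1}$$

where $D_\mu=\partial_\mu+A_\mu\times$. The color electric field is $E_i=F_{0i}$.

### A. Massive plane waves

A massive plane wave depends, in some gauge, only on $v\cdot x$, with $v^\mu$ a timelike unit vector. In its rest frame a time dependent gauge transformation removes $A_0$, and (1) becomes

$$\ddot A_i=A_j\times(A_j\times A_i),\qquad A_i\times\dot A_i=0 .\tag{2}$$

The waves of [3] are the diagonal solutions $A_i=\phi_i(t)e_i$ (no sum). Their type I wave has $\phi_1=\phi_2=\phi$ and $\phi_3=0$.

### B. Spherically symmetric fields

The ansatz

$$A_0=0,\qquad A^a_i=\epsilon_{aij}\,x_j\,\frac{1-\psi(t,r)}{r^2}\tag{3}$$

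reduces (1) to

$$\psi_{tt}-\psi_{rr}+\frac{\psi^3-\psi}{r^2}=0 .\tag{4}$$

Here $\psi=1$ is the vacuum and $\psi=0$ is the Wu-Yang monopole. The energy density is $r^{-2}[\psi_t^2+\psi_r^2+(\psi^2-1)^2/2r^2]$. The scaling $\psi(Mt,Mr)$ introduces the mass $M$, so we fix the period to be $2\pi$. Time averages are denoted by $\langle\cdot\rangle$.

We call $\psi$ a *regular stationary solution* if it solves (4), is bounded and $2\pi$-periodic in $t$, and has the form $\psi=1+r^2u$ with $u(t,|\vec x|)$ smooth on $\mathbb R^4$. The potential (3) is then smooth everywhere.

With $w=\psi-1$, Eq. (4) reads

$$w_{tt}-w_{rr}+r^{-2}U'(w)=0,\qquad U=w^2+w^3+\tfrac14w^4=\tfrac14(\psi^2-1)^2 .$$

Put $K=\frac12\langle w_t^2+w_r^2\rangle$ and $P=r^{-2}\langle U\rangle$. For a periodic solution with any potential $U$, integration by parts in $t$ gives

$$\frac{d}{dr}\langle w_tw_r\rangle=0,\qquad \frac{d}{dr}(K-P)=\frac{2P}{r}.\tag{5}$$

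The second relation is a time averaged identity of Morawetz type [13]. For regular solutions $K$, $P$ and $\langle w_tw_r\rangle$ vanish at $r=0$.

## III. WU-YANG MONOPOLE DRESSED IN AN ARBITRARY SPHERICAL WAVE

### A. Far field

**Theorem 1.** *For every regular stationary solution there are a constant $a_0$ and $2\pi$-periodic $C^1$ functions $f,h$ of zero mean such that, uniformly in $t$ as $r\to\infty$,*

$$\begin{aligned}\psi&=a_0+f(t+r)+h(t-r)+o(1),\\ \psi_t+\psi_r&=2f'(t+r)+O(1/r),\\ \psi_t-\psi_r&=2h'(t-r)+O(1/r).\end{aligned}\tag{6}$$

*With $J=\langle f'^2\rangle$, $\sigma=\langle f^2+h^2\rangle$ and $\kappa=\langle f^3+h^3\rangle$, one has*

$$\langle h'^2\rangle=J,\qquad \int_0^\infty\big\langle(\psi^2-1)^2\big\rangle\frac{dr}{r^3}=4J,\tag{7}$$

$$a_0^3+(3\sigma-1)a_0+\kappa=0 .\tag{8}$$

We call $f$ the incoming profile. By (6) the energy density is bounded and is $O(r^{-2})$ at infinity. By (7) the solution is non-trivial exactly when $J>0$.

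*Proof.* Let $m(r)=\langle\psi\rangle$. By (4), the derivative of $\psi_t\pm\psi_r$ along the line $t\pm r=\text{const}$ is $O(r^{-2})$. These two quantities therefore tend to continuous periodic limits, with error $O(1/r)$. The means of the limits are $\pm\lim m'$, which vanish because $m$ is bounded. This defines $f$ and $h$ and proves the last two lines of (6). It also gives

$$\psi=m(r)+f(t+r)+h(t-r)+O(1/r),\qquad m'=O(1/r).$$

Integrating (5) from $0$ to $\infty$ gives (7).

Let $\Pi(m)=m^3+(3\sigma-1)m+\kappa$. The time average of (4) is

$$r^2m''=\langle\psi^3-\psi\rangle=\Pi(m)+b_1(r)\,m+b_0(r)+O(1/r).$$

The functions $b_0,b_1$ come from the mixed products of $f(t+r)$ and $h(t-r)$. They are periodic with zero mean, so they have bounded primitives. Divide by $r^2$ and integrate from $r$ to $\infty$. One integration by parts shows that the $b_0,b_1$ terms contribute $O(r^{-2})$.

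Set $y=-r\int_r^\infty\Pi(m)\rho^{-2}d\rho$, which is bounded, and $\tau=\ln r$. Then

$$m_\tau=y+O(e^{-\tau}),\qquad y_\tau=y+\Pi(m),$$

and hence

$$\frac{d}{d\tau}\Big(\frac{y^2}{2}-\int_0^m\Pi\Big)=y^2+O(e^{-\tau}).$$

The bracket is bounded, so $\int^\infty y^2d\tau<\infty$. Since $y_\tau$ and $y_{\tau\tau}$ are bounded, both $y$ and $y_\tau$ tend to zero. Thus $\Pi(m)\to0$. As $\Pi$ has finitely many roots, $m$ converges to one of them. ∎

### B. Existence at arbitrary amplitude

**Theorem 2.** *Let $f$ be any smooth $2\pi$-periodic function of zero mean. There is a regular stationary solution with incoming profile $f$. Moreover, there is an absolute constant $J_0>0$ such that for $J<J_0$ this is the only regular stationary solution with that profile.*

We use the Leray-Schauder-Schaefer theorem [14]: a continuous compact map $T$ of a Banach space has a fixed point if the solutions of $w=\lambda Tw$, $0\le\lambda\le1$, form a bounded set.

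**The integral equation.** Write $w=\sum_n w_n(r)e^{int}$ and $\|w\|_s^2=\sum_n(1+n^2)^s|w_n|^2$. The corresponding Sobolev space $H^s$ is an algebra of continuous functions for $s>1/2$. Equation (4) becomes

$$-w_n''-n^2w_n+\frac{2w_n}{r^2}=-\frac{(3w^2+w^3)_n}{r^2}.$$

For $n\ne0$ the regular and outgoing homogeneous solutions are $\zeta(nr)$ and $\eta(nr)$, where

$$\zeta(z)=\frac{\sin z}{z}-\cos z,\qquad \eta(z)=\Big(1-\frac iz\Big)e^{-iz},\qquad -2\zeta=\eta+\bar\eta .$$

With $r_<=\min(r,\rho)$ and $r_>=\max(r,\rho)$, the Green functions are

$$G_n(r,\rho)=\frac in\,\zeta(nr_<)\,\eta(nr_>),\qquad G_0(r,\rho)=\frac{r_<^2}{3r_>}.$$

We have $|\zeta(z)|\le C\min(z^2,1)$, and $|\eta(z)|=\sqrt{1+z^{-2}}$ decreases with $|z|$. Therefore

$$|G_n|\le C\min(r_<,1/|n|),\qquad |G_n|\le Cr_<^2\big(|n|+1/r_>\big).\tag{9}$$

For a cutoff $1\le R\le\infty$ define

$$(T_Rw)_n(r)=-2f_n\zeta(nr)-\int_0^RG_n(r,\rho)\,(3w^2+w^3)_n(\rho)\,\frac{d\rho}{\rho^2}.\tag{10}$$

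Let $\omega(r)=\min(r,1)$. Let $X_R$ be the Banach space of real $w$, continuous in $0<r\le R$ (in $r>0$ if $R=\infty$) with values in $H^{2/3}$, for which

$$\|w\|_X=\sup_r\ \omega(r)^{-1/3}\|w(r)\|_{2/3}<\infty .$$

**Lemma 1.** *$T_R$ is a continuous map of $X_R$ into itself, and it is compact for $R<\infty$. If $w=\lambda T_Rw$ with $0\le\lambda\le1$, then $w=r^2u$ with $u(t,|\vec x|)$ smooth for $|\vec x|<R$.*

*Proof.* Suppose $\|w\|_s\le C\omega^{1/3}$ for some $s\ge2/3$. Then $\|3w^2+w^3\|_s\le C\omega^{2/3}$. For $n\neq0$ and $1/3<\beta\le1$, the first bound in (9) gives $|G_n|\le C|n|^{\beta-1}\omega(r_<)^\beta$. Direct integration gives

$$\int_0^\infty\omega(r_<)^\beta\,\omega(\rho)^{2/3}\frac{d\rho}{\rho^2}\le C\omega(r)^{\beta-1/3},\qquad \int_0^\infty G_0\,\omega(\rho)^{2/3}\frac{d\rho}{\rho^2}\le C\omega(r)^{2/3}.$$

The first term of (10) is $O(\omega^2)$ in every $H^s$. Minkowski's inequality now yields

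$$\|T_Rw(r)\|_{s+1-\beta}\le C\,\omega(r)^{\beta-1/3}.\tag{11}$$

Taking $\beta=2/3$ shows that $T_R$ preserves $X_R$ and gains one third of a derivative. The same calculation for differences gives, whenever $\|w\|_X,\|\tilde w\|_X\le\delta$,

$$\sup_r\ \omega^{-1/3}\|T_Rw-T_R\tilde w\|_1\le C(\delta+\delta^2)\|w-\tilde w\|_X ,\tag{12}$$

with an absolute constant $C$. In particular $T_R$ is continuous.

For compactness take $\beta=3/4$ in (11). On bounded sets this gives $\|T_Rw\|_{11/12}\le C\omega^{5/12}$. High modes and small radii thus contribute uniformly little to $\|T_Rw\|_X$. On $[\varepsilon,R]$ the finitely many remaining modes are bounded in $C^2$ by their differential equations, and the Arzelà-Ascoli theorem applies.

Now let $w=\lambda T_Rw$. Iterating (11) with $\beta=2/3$ gives $\|w\|_s\le C_s\omega^{1/3}$ for all $s$. If $\|w\|_s\le C_s\omega^\alpha$ for all $s$, with $\alpha\ne1$, the second bound in (9) improves the exponent near the origin to $\min(2\alpha,2)$. We pass through $\alpha=1/3,\ 2/3,\ 4/3,\ 2$. Hence $u=w/r^2$ and all its time derivatives are bounded.

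Regard $u$ as a radial function of $Y\in\mathbb R^5$. For $0<|Y|<R$ it satisfies

$$\Delta_Yu=u_{tt}+\lambda(3u^2+|Y|^2u^3).$$

The singularity at $Y=0$ is removable, since $u$ and the right side are bounded. Add $u_{tt}$ to both sides and apply interior elliptic estimates to all the functions $\partial_t^ku$ together. Each step improves all of them, so $u$ is smooth in $(t,Y)$. It is then smooth and even in $r$, and hence a smooth function of $(t,r^2)$ [15]. ∎

**Lemma 2.** *Let $R<\infty$ and $w=\lambda T_Rw$ with $0\le\lambda\le1$. For $0<r<R$,*

$$\|w\|_0\le Cr,\qquad K\le C(1+r^2).\tag{13}$$

*If $\lambda=1$, then also $K\le C$ and $|w|\le C$ for $0<r<R$. The constants depend only on $J$.*

*Proof.* Extend $w$ to $r>R$ by (10). It is $C^1$ across $r=R$ with values in every $H^s$. It solves the wave equation of Section II B with the non-negative potential

$$U=(1-\lambda)w^2+\lambda w^2(1+w/2)^2\quad(r<R),\qquad U=w^2\quad(r>R).$$

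For $r>R$ we have $w_n=\lambda f_n\bar\eta(nr)+h_n\eta(nr)$ for $n\neq0$, with rapidly decreasing constants $h_n$, and $w_0=c/r$. The flux $\langle w_tw_r\rangle$ vanishes by (5). Hence $\sum n^2|h_n|^2=\lambda^2J$, and $K-P\to2\lambda^2J$ at infinity.

By (5), $K-P$ is non-decreasing on each side of $R$. At $R$, its inner value exceeds its outer value by $-\lambda\langle w^3+w^4/4\rangle/R^2\le27/4$. Therefore, for $r<R$,

$$K-P=\int_0^r\frac{2P}{\rho}\,d\rho\le C_0,\qquad C_0=2J+\tfrac{27}4 .$$

It follows that

$$\int_0^rP\,d\rho\le\tfrac12C_0r,\qquad\int_0^rK\,d\rho\le\tfrac32C_0r .\tag{14}$$

Now use $\|w(r)\|_0\le\int_0^r\sqrt{2K}\,d\rho$ and $U\le C(w^2+w^4)$. With an absolute constant $C$,

$$\|w\|_0\le\sqrt{3C_0}\;r,\qquad K\le C_0+\frac{C\|w\|_0^2}{r^2}\Big(1+\max_tw^2\Big).\tag{15}$$

On the circle, $\max_tw^2\le C\|w\|_0(\|w\|_0+\|w_t\|_0)$. Thus $K\le C(1+r^2+r\sqrt K)$, which proves (13).

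Next let $\lambda=1$ and $K_*=\sup_{r<R}K$. At each radius the oscillation of $\psi$ in time is at most $C\sqrt{K_*}$. We control the mean by a maximum principle.

The function $\langle w\rangle$ vanishes at the origin and equals $c/r$ for $r\ge R$. Unless it vanishes identically, its modulus is largest at some $r_0<R$. Recall that $r^2m''=\langle\psi^3-\psi\rangle$. If $\langle w\rangle>0$ at $r_0$, then $m''(r_0)\le0$, so $\psi(t,r_0)\le1$ at some time. If $\langle w\rangle<0$ there, then $m''(r_0)\ge0$, so $\psi(t,r_0)\ge-1$ at some time. In both cases

$$\sup_{t,\ r<R}|w|\le C\big(1+\sqrt{K_*}\big).\tag{16}$$

For $1\le r<R$, the first bound in (14) provides $\rho\in(r-1,r)$ with $P(\rho)\le Cr$. Since $w^4\le C(1+U)$, we get $\|w(\rho)\|_0\le Cr^{3/4}$. The second bound in (14) gives $\|w(r)-w(\rho)\|_0\le Cr^{1/2}$. Hence $\|w(r)\|_0\le Cr^{3/4}$. Inserting this and (16) in (15) gives

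$$K(r)\le C_0+Cr^{-1/2}(1+K_*).$$

Choose $r_1\ge1$, depending only on $J$, with $Cr_1^{-1/2}\le1/2$. Use the last inequality for $r\ge r_1$ and (13) for $r\le r_1$. The result is $K_*\le C+K_*/2$. So $K_*\le C$, and (16) bounds $w$. ∎

*Proof of existence in Theorem 2.* We have the interpolation inequality

$$\|w\|_{2/3}\le\|w\|_0^{1/3}\|w\|_1^{2/3}.\tag{17}$$

For fixed $R<\infty$, (13) and (17) bound all solutions of $w=\lambda T_Rw$ in $X_R$. Hence $T_R$ has a fixed point $w^R$.

By Lemma 2, $\|w^R\|_0\le C\omega$ and $\|w^R\|_1+\|\partial_rw^R\|_0\le C$, uniformly in $R$. By (17), $\|w^R\|_X\le C$. By the Arzelà-Ascoli theorem, a subsequence converges as $R\to\infty$, locally uniformly in $r>0$ with values in $H^{2/3}$, to some $w\in X_\infty$.

Dominated convergence in each mode of (10) gives $w=T_\infty w$. By Lemma 1, $\psi=1+w$ is a regular stationary solution. For $n\neq0$ the integral in (10) equals $\text{const}\cdot e^{-inr}+o(1)$ at infinity. So the coefficient of $e^{inr}$ in $w_n$ is $f_n$, and the incoming profile is $f$. ∎

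### C. Uniqueness for weak waves

*Proof of uniqueness in Theorem 2.* Let $1+w$ be any regular stationary solution with incoming profile $f$. By Theorem 1, $w\in X_\infty$.

The difference $w_n-(T_\infty w)_n$ solves the homogeneous equation and is bounded at the origin. It is thus a multiple of $\zeta(nr)$, or of $r^2$ when $n=0$. It is bounded at infinity and has no incoming part, so it vanishes. Hence $w=T_\infty w$. By (12), it suffices to show that $\|w\|_X\to0$ as $J\to0$, uniformly over all solutions.

By (5) and (7), the bounds (15) hold with $C_0=2J$. The bound (16) also holds for small $J$. Indeed, either $|\langle w\rangle|$ attains its supremum and the argument is unchanged, or the supremum is $|a_0-1|$, which is bounded by (8). Since $K_*$ is finite and $K_*\le CJ(1+K_*)$, we get $K_*\le CJ$.

Thus $m$ is uniformly bounded, $\psi-m=O(\sqrt J)$, and

$$m_{\tau\tau}-m_\tau=m^3-m+O(J),\qquad m(\tau=-\infty)=1 .$$

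The derivative $m_\tau=-r\int_r^\infty\langle\psi^3-\psi\rangle\rho^{-2}d\rho$ is uniformly bounded as well.

Suppose that along a sequence with $J\to0$ the quantity $|m-1|$ reaches a fixed value $\delta\in(0,1/2)$. Shift $\tau$ so that this first happens at $\tau=0$. A subsequence converges to a bounded solution of $m_{\tau\tau}-m_\tau=m^3-m$ on the whole line. It satisfies $|m-1|\le\delta$ for $\tau\le0$, with equality at $\tau=0$.

For this limit, $\mathcal E=\frac12m_\tau^2-\frac14(m^2-1)^2$ is bounded and $\mathcal E_\tau=m_\tau^2$. As in Theorem 1, $m_\tau\to0$ and $m$ tends to a root of $m^3-m$ at each end. At $-\infty$ the root must be $1$. Thus $\mathcal E(-\infty)=0\ge\mathcal E(+\infty)$, which forces $m\equiv1$. This is a contradiction.

Hence $\sup_r\|w\|_1\to0$. Together with $\|w\|_0\le\sqrt{6J}\,r$ and (17), this gives $\|w\|_X\to0$. ∎

### D. Mean value, amplitude and magnetic charge

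The color magnetic flux through a sphere, in units of the Wu-Yang flux, is $1-\psi^2$. Average it over a period in $t$ and in $r$, as in [4], and let $r\to\infty$. Equations (6) and (8) give

$$q=1-a_0^2-\sigma,\qquad a_0\,q=2a_0\sigma+\kappa .\tag{18}$$

**The charge is positive whenever $0<J\le1/3$.** To see this, note that $0<\sigma\le2J$. The Cauchy-Schwarz inequality for the Fourier series gives $|f|,|h|\le\pi\sqrt{J/3}$, so $|\kappa|\le\pi\sigma\sqrt{J/3}$. If $q\le0$, the first relation in (18) gives $a_0^2\ge1/3$. The second gives $a_0^2\le\pi^2J/12<1/3$, a contradiction. For $\langle f^2\rangle\ge1$ the first relation shows that the charge is negative.

The far field fitted in [3,4] is $a_0+a_1\cos r\sin t$; the amplitude $a_1$ is called $A_0$ there. For any solution with this far field, $\sigma=a_1^2/4$ and $\kappa=0$. Equations (8) and (18) then leave exactly two possibilities:

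$$a_0^2+\tfrac34a_1^2=1,\quad q=\tfrac12a_1^2;\qquad\text{or}\qquad a_0=0,\quad q=1-\tfrac14a_1^2 .\tag{19}$$

The amplitude curve is therefore an ellipse, on which $q\le2/3$. For $a_1\ge2/\sqrt3$ the mean value must vanish. A non-trivial wave of this form screens the charge completely only at $(a_0,a_1)=(0,2)$.

These values can be compared with the finite box data of [4]. That work reports $(a_0,a_1)=(0.84175,\,0.6405)$ with charge $0.195$. For these numbers $a_0^2+\frac34a_1^2=1.016$ and $\frac12a_1^2=0.205$. It also reports complete screening at $(0.1,\,1.989)$.

We do not claim that a monochromatic wave is reflected without harmonics. For weak waves their effect can be bounded. Take $f(t)=\frac12a_1\sin t$ with $a_1$ small. Since $\|w\|_X$ is small, (12) gives $\|w\|_X=O(a_1)$ and then

$$\psi=1-a_1\zeta(r)\sin t+O(a_1^2)$$

in $H^1$, uniformly in $r$. To leading order this is the standing wave of [3]. It follows that $a_0=1+O(a_1^2)$ and $\|h-f\|_1=O(a_1^2)$, so $\kappa=O(a_1^4)$. By (7),

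$$\langle h^2\rangle=J-\sum_{|n|\ge2}(n^2-1)|h_n|^2=\tfrac18a_1^2+O(a_1^4).$$

The first pair of relations in (19) thus holds for this solution up to $O(a_1^4)$, with no assumption on the outgoing wave.

## IV. GLUON SPIN DENSITY OPERATOR

Following [6], split the potential as $A_\mu=\mathcal A_\mu+\hat A_\mu$. Here $\mathcal A$ is a smooth flat connection with covariant derivative $\mathcal D$, and $\hat A$ transforms in the adjoint representation. The tensor

$$S_{\mu\nu\rho}=\hat A_\nu\cdot F_{\mu\rho}-\hat A_\mu\cdot F_{\nu\rho}\tag{20}$$

is gauge invariant. The spin density is $S_{ij0}=\hat A_i\cdot E_j-\hat A_j\cdot E_i$. In [3] the splitting is specified by

$$\mathcal D^\mu\hat A_\mu=0 .\tag{21}$$

### A. Ambiguity of the Lorenz type condition

Take the type I wave in its rest frame, and let $\chi(t,z)$ be any solution of $\chi_{tt}=\chi_{zz}$. The connection $\mathcal A_\mu=e_1\partial_\mu\chi$ is flat. Since $A_0=A_3=0$,

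$$\mathcal D^\mu\hat A_\mu=\partial^\mu A_\mu-e_1\Box\chi+\partial^\mu\chi\;e_1\times A_\mu=0 .$$

So (21) holds exactly, while

$$S_{310}=-\chi_z\,\dot\phi .$$

The spin density of this wave thus depends on an arbitrary solution $\chi$, which may be bounded and periodic. These residual transformations leave the diagonal ansatz, which is why the check in [3] does not detect them.

To remove the ambiguity we use the four-velocity $v^\mu$ of the solution itself and require

$$v^\mu\hat A_\mu=0 .\tag{22}$$

This introduces no external frame, because $v$ is determined by gauge invariant data. For a non-trivial monopole the energy density decays in space, so $v$ is the only direction in which it is periodic. Plane waves are treated in Section IV C.

In the rest frame, and in a gauge with $A_0=0$, Eq. (22) gives $\mathcal A_0=0$. Flatness then makes $\mathcal A_i$ independent of time.

### B. Stationary monopoles

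It was noted in [3] that the monopole violates the Lorenz condition in the singular Abelian gauge. In the regular gauge (3), however, $\partial^\mu A_\mu=0$ identically. The remaining issue is the possible existence of Gribov copies [16].

**Theorem 3.** *For every non-trivial regular stationary solution, Eqs. (21) and (22) have exactly one smooth solution on $\mathbb R^4$. No condition at infinity is needed. In the gauge (3) it is $\hat A=A$, and the rest frame spin density vanishes.*

*Proof.* The choice $\mathcal A=0$ is a solution. For a general solution, insert $A^a_i=-\epsilon_{aij}x_ju$ into (21). This gives

$$\partial_i\mathcal A^a_i=(\mathcal A_i\times A_i)^a=u(t,r)\,Z^a(\vec x),\qquad Z^a=x_a\mathcal A^b_b-x_b\mathcal A^b_a .$$

The left side is independent of time, so $u_tZ=0$.

The function $\psi_t$ cannot vanish for all $t$ on an interval of radii. To see this, note that it solves the linearization of (4). Gronwall's inequality in $r$ for $\langle\psi_t^2+\psi_{tt}^2+\psi_{tr}^2\rangle$ would give $\psi_t\equiv0$, and hence $J=0$. So $Z$ vanishes on a dense set, and therefore

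$$Z=0,\qquad\partial_i\mathcal A_i=0\qquad\text{on }\mathbb R^3 .$$

Flatness now gives $\Delta\mathcal A_j=-\mathcal A_i\times\partial_i\mathcal A_j$. Smooth solutions of an analytic elliptic system are analytic [17], so $\mathcal A$ is analytic.

Suppose $\mathcal A\not\equiv0$, and let its lowest Taylor term at the origin have degree $d-1\ge0$. The quadratic part of the flatness condition is of higher order, so this term is curl free. It is also divergence free. It therefore equals $\partial_i\Lambda^a$, with $\Lambda^a$ harmonic homogeneous polynomials of degree $d$.

Put $p=x_a\Lambda^a$ and $b=\partial_a\Lambda^a$, so that $\Delta p=2b$. The lowest order of $Z=0$ is

$$\Lambda^a=\partial_ap-x_ab .$$

Its divergence gives $b=2b-(d+2)b$, so $b=0$. Contraction with $x_a$ then gives $p=(d+1)p$, so $p=0$. Thus $\Lambda=0$, a contradiction.

Finally, both $A^a_i$ and $E^a_i$ are proportional to $\epsilon_{aij}x_j$. Hence $A_i\cdot E_j$ is symmetric in $i,j$, and $S_{ij0}=0$. ∎

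### C. Massive plane waves

For plane waves (21) and (22) are not enough, as the choice $\chi\propto z$ in Section IV A shows. We require in addition that the physical field be covariantly constant along the wave fronts:

$$(\delta^\rho_\mu+v_\mu v^\rho)\,\mathcal D_\rho\hat A_\nu=0 .\tag{23}$$

Together with (22), this implies (21).

**Theorem 4.** *Consider any solution of (2) whose color vectors $E_1,E_2,E_3$ are not all parallel at some time. Equations (22) and (23) have exactly one solution. Wherever the $E_j$ are not all parallel, it is given in the rest frame, in an arbitrary gauge, by*

$$\hat A_i=I^{-1}\big(E_j\times D_iE_j\big),\qquad I^{ab}=\delta^{ab}E_j\cdot E_j-E^a_jE^b_j .\tag{24}$$

*Proof.* In the gauge of (2), $\mathcal A=0$ is a solution. For a general solution, (23) reads

$$\partial_i\mathcal A_j=\mathcal A_i\times\big(A_j(t)-\mathcal A_j\big).$$

Differentiating in time gives $\mathcal A_i\times E_j=0$ for all $i,j$. Each $\mathcal A_i$ is then parallel to two independent vectors, so it vanishes.

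In this gauge $D_iE_j=\hat A_i\times E_j$. Crossing with $E_j$ and summing gives $E_j\times D_iE_j=I\hat A_i$, and both sides are gauge covariant. For any color vector $c$ we have $c\cdot Ic=\sum_j|c\times E_j|^2$. So $I$ is invertible when the $E_j$ are not all parallel. ∎

The first relation in this last step is the usual compensating transformation for a gauge field with a translation symmetry [18]. Solving it for $\hat A$ replaces the non-local perturbation series of [3] by an exact local expression.

The vector $v$ is local as well. By the Gauss law, $T_{0i}\propto A_i\cdot(A_j\times E_j)=0$, so $v$ is an eigenvector of the energy-momentum tensor. A second timelike eigenvector would require $T_{00}+T_{zz}=0$ for some axis $z$. This sum is the squared norm of the electric and magnetic fields transverse to $z$, which is positive when the $E_j$ are not all parallel.

Theorem 4 covers every non-Abelian wave of [3]. If two of the $\phi_i$ are non-zero, Eq. (2) shows that neither is constant. They are analytic in $t$, so (24) holds except at isolated times. The rest frame spin density of these waves is zero.

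The theorem also covers waves with spin. In general $S_{ij0}=A_i\cdot\dot A_j-A_j\cdot\dot A_i$, which is conserved by the rotational invariance of (2). For example, the initial data

$$(A_1,A_2,A_3)=(e_1,0,e_3),\qquad(\dot A_1,\dot A_2,\dot A_3)=(0,e_1,e_3)$$

satisfy the Gauss law and the hypothesis of the theorem, and they give $S_{120}=1$.

## V. CONCLUSION

We have proved that the dressed Wu-Yang monopole exists as a smooth solution on all of Minkowski space, for an incoming periodic wave of any smooth shape and any strength. Weak incoming waves determine it uniquely. Its asymptotic mean value and charge obey the exact relations (8) and (18).

The Lorenz type condition alone leaves the gluon spin density undetermined. Supplemented by (22) for monopoles, and by (22) and (23) for non-Abelian plane waves, it gives a unique gauge invariant and Lorentz covariant result.

All of these statements are classical. We have not decided whether the monopole is unique for strong incoming waves, and we have not studied its stability.
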